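\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[A short proof of the non-stationary Furstenberg Theorem]{A short proof of the non-stationary Furstenberg Theorem on random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}


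\begin{abstract}
We give a short self-contained proof of the theorem of Gorodetski and Kleptsyn on products of independent, not necessarily identically distributed $\SL(d,\R)$ matrices: the expected log-norm grows linearly, and the log-norm follows it almost surely, with exponential large deviations bounds. The dissolving of atoms and the avoidance of subspaces, on which the original proof rests, are replaced by a dimension count and a second moment inequality. As a by-product, the hypothesis on finite unions of subspaces is relaxed to one on single subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Products of independent random matrices are the non-commutative counterpart of sums of independent random variables, and the logarithms of their norms obey a law of large numbers. For identically distributed factors, the existence of the growth rate is due to Furstenberg and Kesten~\cite{FK}, and its positivity to Furstenberg~\cite{F}. The books~\cite{BL,BQ} describe the theory that grew out of these two papers. Its basic result is the following.

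\begin{theorem*}[Furstenberg~\cite{F}]
Let $A_1,A_2,\dots\in\SL(d,\R)$ be i.i.d., with $\E\log\|A_1\|<\infty$. Suppose that the closed group generated by the support of their law is non-compact and preserves no finite union of nonzero proper subspaces. Then $\frac1n\log\|A_n\dots A_1\|$ converges almost surely to a positive constant.
\end{theorem*}

In some applications the law of $A_n$ changes with $n$. This happens, for instance, for the transfer matrices of a Schr\"odinger operator whose potential has both a random and a deterministic part. There is then no stationary measure to work with, and the limit above may fail to exist. Goldsheid~\cite{G} proved that the norms still grow exponentially. Gorodetski and Kleptsyn~\cite{GK} proved the full law of large numbers together with large deviations estimates, and applied them to Anderson localization in~\cite{GK2}. Finer limit theorems are known under further restrictions: see~\cite{GKM} for $d=2$, and~\cite{H} for bounded matrices that contract the projective space on average.

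Much of the work in~\cite{GK} goes into showing that a long product sends a given vector near a given hyperplane with probability \emph{close to zero}. The point of this paper is that it is enough to have this probability \emph{bounded away from one}, which follows from a dimension count after $d-1$ steps. This gives a much shorter proof of a somewhat stronger theorem. We now turn to the statements.

\subsection{Non-stationary law of large numbers}

Fix $d\ge2$ and a set $\bK$ of probability measures on $\SL(d,\R)$ that is compact in the topology of weak convergence. Throughout, $A_1,A_2,\dots$ are independent matrices with laws $\mu_1,\mu_2,\dots\in\bK$, and
\[
T_n=A_n\dots A_1,\qquad L_n=\E\log\|T_n\|.
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $f_A$ for the map of $\RP^{d-1}$ induced by~$A$.

\begin{theorem}\label{t:main}
Suppose that $\bK$ satisfies three conditions:
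\begin{itemize}
\item \textbf{(finite moment condition)} For some $\gamma>0$ and $C<\infty$, every $\mu\in\bK$ has $\int\|A\|^\gamma\,d\mu(A)<C$.
\item \textbf{(measures condition)} No $\mu\in\bK$ admits Borel probability measures $\nu_1,\nu_2$ on $\RP^{d-1}$ with $(f_A)_*\nu_1=\nu_2$ for $\mu$-a.e.~$A$.
\item \textbf{(irreducibility condition)} No $\mu\in\bK$ admits subspaces $V,V'\subset\R^d$ with $0<\dim V<d$ and $AV=V'$ for $\mu$-a.e.~$A$.
\end{itemize}
Then there is $\lambda>0$, depending only on $\bK$, such that $L_n\ge n\lambda$ for all $n$, and almost surely
\[
\lim_{n\to\infty}\frac1n\bigl(\log\|T_n\|-L_n\bigr)=0.
\]
\end{theorem}

\begin{remark}
The main theorem of~\cite{GK}, Theorem~1.1 there, is the same statement with the irreducibility condition replaced by the \emph{spaces condition}, in which $V$ and $V'$ may be finite unions of proper subspaces. It is therefore contained in Theorem~\ref{t:main}. Appendix~\ref{a:example} shows that our hypotheses are strictly weaker. By the example in~\cite[Appendix~A]{GK}, the third condition cannot be dropped entirely.
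\end{remark}

As in~\cite{GK}, the almost sure convergence comes from a large deviations bound. The measures condition plays no role in it.

\begin{theorem}[Large Deviations]\label{t:LD}
Suppose that the finite moment and irreducibility conditions hold. For every $\eps>0$ there are $\delta>0$ and $n_0$, depending only on $\eps$ and $\bK$, such that for all $n\ge n_0$ and all unit vectors $v\in\R^d$
\[
\Prob\bigl(L_n-\eps n\le\log|T_nv|\le\log\|T_n\|\le L_n+\eps n\bigr)>1-e^{-\delta n}.
\]
\end{theorem}

\subsection{Growth of the norms}

The lower bound on $L_n$, in turn, needs only the measures condition.

\begin{theorem}\label{t:growth}
Suppose that the measures condition holds. Then there is $\lambda>0$, depending only on $\bK$, such that $L_n\ge n\lambda$ for all~$n$.
\end{theorem}

In~\cite{GK} this is proved by means of the Furstenberg entropy. We use instead the operator method of Goldsheid~\cite[Section~4]{G}, which builds on the work of Virtser~\cite{V}; see also~\cite{SVW}. We claim no new idea in this part, and give a compact version of the argument to keep the paper self-contained.

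\subsection{Sublinear loss}

The following quantity, taken from~\cite[Section~3]{GK}, measures how far a vector is from being expanded at the maximal rate.

\begin{defi}
The \emph{loss} of a matrix $B\in\SL(d,\R)$ on a vector $v\ne0$ is
\[
\Theta(B,v)=\log\frac{\|B\|\,|v|}{|Bv|}\ge0.
\]
We put $\Delta_n=\sup\E\Theta(T_n,v)$, where the supremum is over all $v\neq0$ and all $\mu_1,\dots,\mu_n\in\bK$.
\end{defi}

\begin{prop}[Sublinear Loss]\label{p:loss}
If the finite moment and irreducibility conditions hold, then $\Delta_n/n\to0$.
\end{prop}

For i.i.d.\ matrices it is classical that irreducibility makes every vector grow at the top rate. The standard proofs use stationary measures and the ergodic theorem, see~\cite{F,FKif}. Our proof of Proposition~\ref{p:loss} uses neither, and it is the main contribution of this paper.

\subsection{Outline of the proof and plan of the paper}

Theorem~\ref{t:growth} is proved in Section~\ref{s:operators}. The measures condition makes the average of the unitary action on $L^2(\R^d)$ a strict contraction, and it remains to test this on the indicator of a ball.

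In Section~\ref{s:LD} we deduce Theorem~\ref{t:LD}, and then Theorem~\ref{t:main}, from Proposition~\ref{p:loss}. We cut the product into blocks, as is done in~\cite{GK}. Since the mean loss on a block is small, the usual Chernoff bound applies both to $\|T_n\|$ from above and to $|T_nv|$ from below, and the cancellations between blocks need no separate treatment.

Proposition~\ref{p:loss} is proved in Section~\ref{s:loss}. With probability bounded below, the loss is at most a constant. Hence its mean is smaller than its $L^2$-norm by a definite factor, up to an additive constant. But the loss is subadditive, so that its $L^2$-norm can grow linearly only if there is no such gap.

The auxiliary results of~\cite{GK} on atoms, subspaces and random diffeomorphisms are of interest in their own right. They are neither used nor reproved here.

\section{Averaging operators}\label{s:operators}

We begin with a lemma through which the compactness of $\bK$ enters, both here and in Section~\ref{s:loss}.

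\begin{lemma}\label{l:compact}
Let $Y$ be a compact metric space, and let $F$ be a bounded continuous function on $\SL(d,\R)^k\times Y$. If $\E F(A_1,\dots,A_k,y)>0$ for all $\mu_1,\dots,\mu_k\in\bK$ and $y\in Y$, then these expectations have a positive lower bound.
\end{lemma}

\begin{proof}
The expectation is the integral of $F$ against $\mu_1\times\dots\times\mu_k\times\delta_y$. On separable metric spaces, a product of probability measures depends weakly continuously on its factors~\cite[Theorem~2.8]{Bi}. So the expectation is a positive continuous function on the compact space $\bK^k\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
The probability measures on $\RP^{d-1}$ form a compact space, whose weak topology is given by the metric $\dist(\nu_1,\nu_2)=\sup_h|\int h\,d\nu_1-\int h\,d\nu_2|$, where $h$ runs over the $1$-Lipschitz functions with $|h|\le1$. By the measures condition and Lemma~\ref{l:compact}, there is $\kappa\in(0,1)$ such that
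\begin{equation}\label{eq:kappa}
\int\dist\bigl((f_A)_*\nu_1,\nu_2\bigr)^2\,d\mu(A)\ge\kappa\qquad\text{for all $\mu\in\bK$ and all $\nu_1,\nu_2$.}
\end{equation}

Let $\SL(d,\R)$ act on the real space $L^2(\R^d)$ by the isometries $U_A\varphi=\varphi\circ A^{-1}$, and put $P_\mu=\int U_A\,d\mu(A)$. For a unit vector $\varphi\in L^2(\R^d)$, let $\nu_\varphi$ be the projection of the probability measure $\varphi^2dx$ to $\RP^{d-1}$. Then $\nu_{U_A\varphi}=(f_A)_*\nu_\varphi$, and for unit vectors $\varphi,\psi$ the Cauchy--Schwarz inequality gives
\[
\dist(\nu_\varphi,\nu_\psi)\le\int|\varphi^2-\psi^2|\,dx\le2\|\varphi-\psi\|_{L^2}.
\]
Therefore, by~\eqref{eq:kappa},
\[
2-2\langle P_\mu\varphi,\psi\rangle=\int\|U_A\varphi-\psi\|_{L^2}^2\,d\mu(A)\ge\frac\kappa4 .
\]
This means that $\|P_\mu\|\le q:=1-\kappa/8$ for all $\mu\in\bK$.

Now let $D\subset\R^d$ be the unit ball and $\varphi=\mathbf 1_D/\sqrt{\vol D}$. Every $T\in\SL(d,\R)$ has $\|T\|\ge1$, so $T$ maps the ball $\|T\|^{-1}D$ into $TD\cap D$. Hence
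\[
\langle U_T\varphi,\varphi\rangle=\frac{\vol(TD\cap D)}{\vol D}\ge\|T\|^{-d}.
\]
By Jensen's inequality and independence,
\[
e^{-dL_n}\le\E\|T_n\|^{-d}\le\E\langle U_{T_n}\varphi,\varphi\rangle=\langle P_{\mu_n}\dots P_{\mu_1}\varphi,\varphi\rangle\le q^n .
\]
We can thus take $\lambda=-\frac1d\log q$.
\end{proof}

\section{Large Deviations: exponential moments}\label{s:LD}

In this section we take Proposition~\ref{p:loss} for granted; its proof is in Section~\ref{s:loss}. The singular values of $B\in\SL(d,\R)$ have product $1$, so
\begin{equation}\label{eq:trivial}
\|B\|^{-(d-1)}\le|Bu|\le\|B\|\qquad\text{for every unit vector $u$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:LD}]
We prove the statement with $4\eps$ in place of $\eps$. By Proposition~\ref{p:loss}, there is $k$ such that $\Delta_r\le\eps r$ for all $r\ge k$. For $n\ge k$ write $T_n=B_m\dots B_1$, where the $B_j$ are consecutive blocks of factors, of lengths $r_j\in[k,2k)$. Put $\ell_j=\E\log\|B_j\|$ and $\Lambda=\sum_j\ell_j$. For every non-random unit vector $u$,
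\begin{equation}\label{eq:mean}
\E\log|B_ju|=\ell_j-\E\Theta(B_j,u)\ge\ell_j-\eps r_j.
\end{equation}

Let $X$ be either $\log\|B_j\|$ or $-\log|B_ju|$. By~\eqref{eq:trivial}, we have $\E e^{\gamma|X|/d}\le\E\|B_j\|^\gamma\le C^{2k}$. So $\E(X^2e^{\gamma|X|/(2d)})\le M$, for some $M=M(C,\gamma,d,k)>0$. Fix $t=\min(\gamma/(2d),\eps/M)$. Since $e^x\le1+x+x^2e^{|x|}$,
\[
\E e^{tX}\le1+t\,\E X+Mt^2\le e^{t(\E X+\eps)}.
\]
Together with~\eqref{eq:mean}, this gives
\[
\E\|B_j\|^t\le e^{t(\ell_j+\eps r_j)},\qquad\E|B_ju|^{-t}\le e^{-t(\ell_j-2\eps r_j)}.
\]
Now $\|T_n\|\le\prod_j\|B_j\|$ and $|T_nv|=\prod_j|B_ju_j|$, where $u_j$ is the unit vector in the direction of $B_{j-1}\dots B_1v$ and depends only on the earlier blocks. Integrating over $B_m,\dots,B_1$ in this order, we obtain
\begin{equation}\label{eq:moments}
\E\|T_n\|^t\le e^{t(\Lambda+\eps n)},\qquad\E|T_nv|^{-t}\le e^{-t(\Lambda-2\eps n)}.
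\end{equation}
Jensen's inequality applied to the second bound, and submultiplicativity of the norm, show that
\[
\Lambda-2\eps n\le\E\log|T_nv|\le L_n\le\Lambda.
\]
Hence, by~\eqref{eq:moments} and Markov's inequality, each of the events
\[
\log\|T_n\|>L_n+4\eps n,\qquad\log|T_nv|<L_n-4\eps n
\]
has probability at most $e^{-t\eps n}$. Take $\delta=t\eps/2$, and $n_0\ge k$ with $e^{\delta n_0}>2$. These constants depend only on $\eps$ and~$\bK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound $L_n\ge n\lambda$ is Theorem~\ref{t:growth}. The almost sure convergence follows from Theorem~\ref{t:LD} with $\eps=1,\frac12,\frac13,\dots$ and the Borel--Cantelli lemma.
\end{proof}

\section{Bounding the loss}\label{s:loss}

It remains to prove Proposition~\ref{p:loss}. We assume the finite moment and irreducibility conditions throughout this section.

\subsection{Dimension count: the loss has a chance to be bounded}

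The next lemma is a random version of the familiar quasi-multiplicativity of irreducible families of matrices, cf.~\cite{Fe}. The idea of using the first few factors to randomize the vector also appears in~\cite[Section~3]{GK}.

\begin{lemma}\label{l:chance}
There is $c\in(0,1)$, depending only on $\bK$, such that $\E e^{-\Theta(T_n,v)}\ge c$ for all $n\ge d$ and all $v\ne0$.
\end{lemma}

\begin{proof}
We may assume that $|v|=1$. Let $V_0=\R v$, and let $V_j$ be the span of the vectors $a_j\dots a_1v$ with $a_i\in\supp\mu_i$. Then $aV_{j-1}\subset V_j$ for all $a\in\supp\mu_j$. If $\dim V_j=\dim V_{j-1}$, all these inclusions are equalities, and the irreducibility condition forces $V_j=\R^d$. So the dimension increases at every step until it reaches $d$, and $V_{d-1}=\R^d$.

Put $Q=T_{d-1}$, and let $B$ be any real $d\times d$ matrix with $\|B\|=1$, possibly singular. The ratio $|BQv|/\|Q\|\in[0,1]$ is continuous in $(A_1,\dots,A_{d-1},B,v)$. Since $V_{d-1}\not\subset\ker B$, it is positive at some point of $\supp(\mu_1\times\dots\times\mu_{d-1})$, and so its expectation is positive. The pairs $(B,v)$ form a compact set. Hence, by Lemma~\ref{l:compact} and homogeneity in $B$, there is $c\in(0,1)$ such that
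\[
\E\frac{|BQv|}{\|B\|\,\|Q\|}\ge c
\]
for all $B\neq0$, all unit $v$ and all $\mu_1,\dots,\mu_{d-1}\in\bK$. Apply this conditionally on $B=A_n\dots A_d$, which is independent of $Q$, and note that
\[
e^{-\Theta(T_n,v)}=\frac{|BQv|}{\|BQ\|}\ge\frac{|BQv|}{\|B\|\,\|Q\|}.\qedhere
\]
\end{proof}

\subsection{Doubling: the loss is sublinear}

We now compare the first two moments of the loss. Inequalities such as~\eqref{eq:doubling} below are a classical tool for subadditive processes, see Hammersley~\cite{Ha}.

\begin{proof}[Proof of Proposition~\ref{p:loss}]
Let $\sigma_n=\sup\bigl(\E\Theta(T_n,v)^2\bigr)^{1/2}$, with the same supremum as in the definition of $\Delta_n$. By~\eqref{eq:trivial} we have $\Theta(T_n,v)\le d\sum_{i\le n}\log\|A_i\|$, and the second moments of $\log\|A_i\|$ are bounded uniformly over~$\bK$. By Minkowski's inequality,
\[
s:=\limsup_{n\to\infty}\sigma_n/n<\infty.
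\]
Since $\Delta_n\le\sigma_n$, it suffices to show that $s=0$.

For $x\ge0$ we have $x\le1+x(1-e^{-x})$ and $(1-e^{-x})^2\le1-e^{-x}$. Substituting $x=\Theta(T_n,v)$, and using the Cauchy--Schwarz inequality and Lemma~\ref{l:chance}, we get
\begin{equation}\label{eq:gap}
\Delta_n\le1+\sqrt{1-c}\;\sigma_n\qquad(n\ge d).
\end{equation}

Next, write $T_{p+r}=BT_p$, where $B=A_{p+r}\dots A_{p+1}$. Since $\|BT_p\|\le\|B\|\,\|T_p\|$,
\[
0\le\Theta(T_{p+r},v)\le X+Y,\qquad\text{where }X=\Theta(T_p,v),\ \ Y=\Theta(B,T_pv).
\]
Conditionally on $T_p$, the variable $X\ge0$ is constant, while $Y$ has mean at most $\Delta_r$ and second moment at most $\sigma_r^2$. Expanding $\E(X+Y)^2$, we get
\begin{equation}\label{eq:doubling}
\sigma_{p+r}^2\le\sigma_p^2+\sigma_r^2+2\Delta_p\Delta_r.
\end{equation}

Take $p=\lfloor n/2\rfloor$ and $r=\lceil n/2\rceil$, insert~\eqref{eq:gap} into~\eqref{eq:doubling}, divide by $n^2$ and let $n\to\infty$:
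\[
s^2\le\frac{s^2}4+\frac{s^2}4+2(1-c)\frac{s^2}4=\Bigl(1-\frac c2\Bigr)s^2.
\]
Hence $s=0$.
\end{proof}

\appendix
\section{}\label{a:example}

The following example, which is not used in the proofs, shows that Theorem~\ref{t:main} covers cases excluded by the spaces condition. It is a finitely supported variant of the measure $\mu_\beta$ from~\cite[Appendix~A]{GK}.

\begin{example}
Write $\R^4=E_1\oplus E_2$, where $E_1,E_2$ are two copies of $\R^2$. Let $R$ be the rotation of $\R^2$ by $\pi/4$, let $H=\mathrm{diag}(2,\frac12)$, and let $S(x,y)=(y,x)$. Let $\bK$ consist of the probability measures on the four matrices
\[
\mathrm{Id},\qquad R\oplus\mathrm{Id},\qquad H\oplus H,\qquad S
\]
that give each of them weight at least $\frac1{10}$. Then $\bK$ satisfies the hypotheses of Theorem~\ref{t:main}, although all four matrices preserve $E_1\cup E_2$.
\end{example}

\begin{proof}
Compactness and the finite moment condition are clear. Since $\mathrm{Id}$ is an atom, a subspace or a measure violating one of the other two conditions would be invariant under the group generated by the four matrices.

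A nonzero invariant subspace contains some $(x,y)$ with $x\ne0$, by invariance under~$S$. Then it contains $(Rx-x,0)\neq0$. As $R$ has no invariant line, it contains $E_1$, and hence also $E_2=SE_1$. So it is all of $\R^4$.

By the Poincar\'e recurrence theorem, a probability measure on $\RP^3$ that is invariant under $H\oplus H$ is carried by the set $Z$ of eigenlines of this matrix. The group contains $R\oplus R$, which maps $Z$ to a set disjoint from $Z$. So there is no invariant probability measure.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[BQ]{BQ} Y.~Benoist, J.-F.~Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

\bibitem[Bi]{Bi} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem[BL]{BL} P.~Bougerol, J.~Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem[Fe]{Fe} D.-J.~Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part~II: General matrices, \emph{Israel J. Math.} 170 (2009), 355--394.

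\bibitem[F]{F} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

\bibitem[FKe]{FK} H.~Furstenberg, H.~Kesten, Products of random matrices, \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem[FKi]{FKif} H.~Furstenberg, Y.~Kifer, Random matrix products and measures on projective spaces, \emph{Israel J. Math.} 46 (1983), 12--32.

\bibitem[G]{G} I.~Goldsheid, Exponential growth of products of non-stationary Markov-dependent matrices, \emph{Int. Math. Res. Not.}, doi:10.1093/imrn/rnab269; arXiv:2008.11050.

\bibitem[GK1]{GK} A.~Gorodetski, V.~Kleptsyn, Non-stationary version of Furstenberg Theorem on random matrix products, \emph{J. Assoc. Math. Res.} 4 (2026); arXiv:2210.03805. Numbering refers to the arXiv version.

\bibitem[GK2]{GK2} A.~Gorodetski, V.~Kleptsyn, Non-stationary Anderson Localization, \emph{Commun. Amer. Math. Soc.} 5 (2025); arXiv:2403.15970.

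\bibitem[GKM]{GKM} A.~Gorodetski, V.~Kleptsyn, G.~Monakov, Central Limit Theorem for non-stationary random products of $\SL(2,\R)$ matrices, preprint, 2024.

\bibitem[Haf]{H} Y.~Hafouta, Limit theorems for inhomogeneous random walks on $GL(d,\R)$, arXiv:2512.18494.

\bibitem[Ham]{Ha} J.~M.~Hammersley, Postulates for subadditive processes, \emph{Ann. Probab.} 2 (1974), 652--680.

\bibitem[SVW]{SVW} C.~Shubin, R.~Vakilian, T.~Wolff, Some harmonic analysis questions suggested by Anderson--Bernoulli models, \emph{Geom. Funct. Anal.} 8 (1998), 932--964.

\bibitem[V]{V} A.~D.~Virtser, On products of random matrices and operators, \emph{Theory Probab. Appl.} 24 (1979), 367--377.

\end{thebibliography}

\end{document}
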